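# Specific Heat of a $p$-wave Interacting Fermi Gas: Exact Weak-coupling Behavior near $T_{\rm c}$ and a Convergent Expansion beyond the NSR Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the specific heat $C_V$ at constant volume in the normal state of a one-component $p$-wave Fermi gas. We first solve the Nozières–Schmitt-Rink (NSR) theory near the superfluid transition temperature $T_{\rm c}$ in the weak-coupling limit. Contrary to the conclusion drawn from numerical work, $C_V(T_{\rm c})$ does not approach the free Fermi gas value. It diverges, at fixed effective range, as $NT_{\rm F}/[T_{\rm c}\ln^2(T_{\rm F}/T_{\rm c})]$. We obtain the full shape of this peak and the dip temperature, $T_{\rm dip}/T_{\rm c}-1\simeq15.2\,(T_{\rm c}/T_{\rm F})^{4/3}$. We then remove the NSR approximation. For a sufficiently narrow Feshbach resonance, we prove that the exact normal-state $C_V$ is a convergent power series in the resonance width, at any detuning. The NSR theory is exact to first order, and we give the second-order term that it omits. It follows that the dip and the hump in $C_V(T)$ occur in the exact many-body system.

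## 1. Introduction

A $p$-wave interaction between ultracold Fermi atoms can be tuned by a Feshbach resonance [1]. Inelastic collisions make the superfluid phase hard to reach [2], but a normal gas can attain quasi-equilibrium near the resonance [3]. Since the specific heat has been measured in an $s$-wave gas [4], it is a natural probe of this normal state.

Inotani, van Wyk, and Ohashi [5] computed $C_V$ numerically in the NSR theory [6], following work on the $s$-wave case [7]. They found that $C_V(T_{\rm c})$ peaks on the weak-coupling side and returns to the free-gas value at still weaker coupling. They used a dip in $C_V(T)$ to divide the normal state into Fermi gas, fluctuation, and molecular regimes. Companion papers treat a hump at higher temperatures and an anisotropic interaction [8].

Analytic results are more limited. The weak-coupling $T_{\rm c}$ is known [9]. So is the Gaussian law $(T-T_{\rm c})^{-1/2}$ for the specific heat at fixed chemical potential [10], together with the $p$-wave coherence lengths [11]. Away from resonance, there are perturbative results for $C_V$ [12] and rigorous results for the pressure of the repulsive gas [13]. Gurarie and Radzihovsky [14] showed that a narrow resonance permits a formal expansion about an ideal atom–molecule mixture. To our knowledge, the fixed-density NSR peak has not been determined analytically, and no bound is known on the error of the NSR specific heat in a degenerate resonant gas.

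In this paper, we address both problems. The first rests on the divergence of the NSR compressibility at $T_{\rm c}$ [15]. A constraint on the density then turns the Gaussian singularity into a finite cusp, by the mechanism known as Fisher renormalization [16]. We compute this cusp and bound all other contributions. For the second problem, we combine the fermionic tree expansion [17] and a determinant bound [18] with a decomposition of momentum space into cells. The decomposition lets us treat the continuum gas with no cutoff on the atomic momenta.

Section 2 defines the models. Section 3 gives the NSR specific heat at and near $T_{\rm c}$. Section 4 treats the exact specific heat and its dip and hump. The two main estimates are proved in the Appendices. We use $\hbar=k_{\rm B}=1$, and extensive quantities are per unit volume.

## 2. Formulation

The single-channel Hamiltonian of Ref. [5] is

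$$H=\sum_{\bf p}\xi_{\bf p}c^\dagger_{\bf p}c_{\bf p}-\frac U2\sum_{{\bf q},i}\Phi^\dagger_{{\bf q},i}\Phi_{{\bf q},i},\qquad \Phi_{{\bf q},i}=\sum_{\bf p}\gamma^i_{\bf p}\,c_{{\bf q}/2-{\bf p}}c_{{\bf q}/2+{\bf p}}.\tag{1}$$

Here $\xi_{\bf p}=\varepsilon_{\bf p}-\mu$, $\varepsilon_{\bf p}=p^2/2m$, $\gamma^i_{\bf p}=p_iF_{\rm c}(p)$ for $i=x,y,z$, and $F_{\rm c}(p)=[1+(p/p_{\rm c})^6]^{-1}$. The scattering volume $v$ and inverse effective range $k_0$ are given by

$$\frac m{12\pi v}=-\frac1U+\frac13\sum_{\bf p}\frac{p^2F_{\rm c}^2}{2\varepsilon_{\bf p}},\qquad k_0=-\frac{4\pi}{m^2}\sum_{\bf p}\frac{p^2F_{\rm c}^2}{2\varepsilon_{\bf p}^2}=-\frac{10}9p_{\rm c}.\tag{2}$$

The NSR pressure is

$$P_{\rm NSR}=P_{\rm F}-T\sum_{{\bf q},\nu_n}e^{i\nu_n0^+}\,{\rm Tr}\ln[1-U\hat\Pi({\bf q},i\nu_n)],\qquad \Pi_{ij}=\sum_{\bf p}\gamma^i_{\bf p}\gamma^j_{\bf p}\frac{1-f_+-f_-}{\xi_++\xi_--i\nu_n}.\tag{3}$$

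Here $P_{\rm F}$ is the free Fermi pressure, $\nu_n$ is a boson Matsubara frequency, $\xi_\pm=\xi_{{\bf q}/2\pm{\bf p}}$, and $f_\pm=f(\xi_\pm)$ are Fermi functions. The Thouless criterion $U\Pi_{ii}(0,0)=1$ determines $T_{\rm c}$.

To vary the width of the resonance, we also use the two-channel Hamiltonian [9,14,19]

$$H_2=\sum_{\bf p}\xi_{\bf p}c^\dagger_{\bf p}c_{\bf p}+\sum_{{\bf q},i}E_{\bf q}b^\dagger_{{\bf q},i}b_{{\bf q},i}+\frac g{\sqrt2}\sum_{{\bf q},i}\left(b^\dagger_{{\bf q},i}\Phi_{{\bf q},i}+{\rm h.c.}\right),\tag{4}$$

where $E_{\bf q}=q^2/4m+E_{\rm r}-2\mu$. In this model $|k_0|=24\pi/(mg)^2+10p_{\rm c}/9$, and $2/(mk_0v)\to E_{\rm r}$ as $g\to0$. Its NSR pressure is obtained from Eq. (3) by two replacements: $P_{\rm F}$ becomes the pressure $P_0$ of the ideal atom–molecule mixture, and $U$ becomes $g^2\mathcal D$, where $\mathcal D=(E_{\bf q}-i\nu_n)^{-1}$.

In both models $N=P_\mu$ and $S=P_T$, where subscripts denote partial derivatives, and

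$$C_V=T\left(\frac{\partial S}{\partial T}\right)_N=T\left(P_{TT}-\frac{P_{T\mu}^2}{P_{\mu\mu}}\right).\tag{5}$$

## 3. Specific heat at and near the superfluid transition temperature

In this section we use the single-channel pressure (3). We take $v<0$ and the weak-coupling limit $\lambda\equiv k_{\rm F}^3|v|\to0$, subject to

$$|k_0|\ge3k_{\rm F},\qquad E_{\rm r}\equiv\frac2{mk_0v}\ge(2+\delta)\varepsilon_{\rm F},\tag{6}$$

with $\delta>0$ fixed. This includes the value $k_0=-30k_{\rm F}$ of Ref. [5]. We follow the solution of the number equation with $\mu\to\varepsilon_{\rm F}$. The sign $\simeq$ means that a ratio tends to one, uniformly under Eq. (6).

Let $t=\ln(T/T_{\rm c})$, $\tau_{\rm c}=T_{\rm c}/T_{\rm F}$, $F=F_{\rm c}(k_{\rm F})$, and $C_V^{\rm F}=\pi^2NT/2T_{\rm F}$. Define

$$A=\frac{\pi|k_0|}{4k_{\rm F}F^2}+\Big(6F-\frac92\Big)\ln\frac1{\tau_{\rm c}},\qquad G=\frac{3(2+3^{-3/2})}{16\pi}\left(\frac{80\pi^2}{7\zeta(3)}\right)^{3/2}\tau_{\rm c}^2\approx119\,\tau_{\rm c}^2,\qquad\sigma=\frac{\pi^2}3GA^2\tau_{\rm c}^2.\tag{7}$$

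**Result 1.** *Uniformly for $T_{\rm c}\le T\le2T_{\rm c}$, the NSR specific heat is*

$$C_V(T)\simeq C_V^{\rm F}(T)+\frac{G\,C_V^{\rm F}(T_{\rm c})}{\sqrt{t+\sigma^2}}.\tag{8}$$

*In particular,*

$$\frac{C_V(T_{\rm c})}N\simeq\frac3{2A^2}\frac{T_{\rm F}}{T_{\rm c}}\to\infty.\tag{9}$$

*The function $C_V(T)$ has a dip in this interval, and every stationary point there satisfies*

$$\frac{T_{\rm dip}}{T_{\rm c}}-1\simeq\left(\frac G2\right)^{2/3}\approx15.2\left(\frac{T_{\rm c}}{T_{\rm F}}\right)^{4/3}.\tag{10}$$

To prove this, we set $m=k_{\rm F}=1$, $L=\ln(1/T)$, and $\theta=T\partial_T$. We write $\tilde O(x)$ for $O(x)$ times a fixed power of $L$.

Let $r(T,\mu)\propto1-U\Pi_{ii}(0,0)$ be the distance from the Thouless line, normalized as in Appendix A. We show there that, for $0\le r\le1$, $L$ is of order $1/\lambda$ and

$$P_{\rm NSR}=W+Br^{3/2},\tag{11}$$

where $W$, $B$, and $r$ are smooth functions of $(T,\mu)$ with the following properties.

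(a) $\partial_\mu^k(W-P_{\rm F})=O(\lambda)$, and $\theta^j\partial_\mu^k(W-P_{\rm F})=O(\lambda T^2)$ for $j\ge1$.

(b) $\theta r\simeq1$ and $a\equiv-r_\mu\simeq A/\varepsilon_{\rm F}$. All derivatives of $r$ with respect to $t$ and $\mu$ are $O(L)$.

(c) $B$ and its derivatives with respect to $t$ and $\mu$ are $\tilde O(T^4)$. On the Thouless line,

$$B=B_{\rm c}\simeq\frac T{6\pi}\left(\xi_\parallel^{-3}+2\xi_\perp^{-3}\right),\qquad\xi_\parallel^2=3\xi_\perp^2=\frac{21\zeta(3)v_{\rm F}^2}{80\pi^2T^2}.\tag{12}$$

With the density of states $\rho_{\rm F}=3N/2\varepsilon_{\rm F}$, the constants in Eq. (7) satisfy $3B_{\rm c}/4T_{\rm c}\simeq GC_V^{\rm F}(T_{\rm c})$ and $\sigma\simeq3B_{\rm c}a^2/4\rho_{\rm F}$.

We parametrize the line of constant density by $\kappa=\sqrt r$. Equation (11) gives

$$r(t,\mu)=\kappa^2,\qquad N=\mathcal N\equiv W_\mu+\tfrac32Br_\mu\kappa+B_\mu\kappa^3,\qquad S=\mathcal S\equiv W_T+\tfrac32Br_T\kappa+B_T\kappa^3.\tag{13}$$

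The functions $\mathcal N$ and $\mathcal S$ are smooth in $(t,\mu,\kappa)$. From (a)–(c) and the Sommerfeld expansion,

$$\mathcal N_\mu\simeq\rho_{\rm F},\qquad\mathcal N_t=O(T^2),\qquad\mathcal S_t\simeq\mathcal S_{tt}\simeq C_V^{\rm F},\qquad\mathcal S_\mu=O(T).$$

A derivative with respect to $\kappa$ makes $\mathcal N$ of order $\tilde O(T^4)$ and $\mathcal S$ of order $\tilde O(T^3)$. Further differentiation preserves these orders. On the line $r=0$ the density increases with $\mu$, so it fixes a unique transition point, with $\mu=\varepsilon_{\rm F}+O(\lambda)$.

Let a prime denote $d/d\kappa$. The first two equations in Eq. (13) give

$$\mu'=-\frac{\mathcal N_tt'+\mathcal N_\kappa}{\mathcal N_\mu},\qquad r_tt'-a\mu'=2\kappa.$$

Since $\mathcal N_\kappa=-\frac32B_{\rm c}a+\tilde O(T^4)\kappa$, these equations and their derivatives yield

$$t'\simeq2(\kappa+\sigma)\simeq2\sqrt{t+\sigma^2},\qquad t''=2+o(1)+O(L)\,t'^2.\tag{14}$$

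The second form of $t'$ follows by integrating the first. Now $C_V=S'/t'=c_1+c_2/t'$, where

$$c_1=\mathcal S_t-\frac{\mathcal S_\mu\mathcal N_t}{\mathcal N_\mu}\simeq C_V^{\rm F},\qquad c_2=\mathcal S_\kappa-\frac{\mathcal S_\mu\mathcal N_\kappa}{\mathcal N_\mu}=[2+o(1)]\,GC_V^{\rm F}(T_{\rm c})+\tilde O(T^3)\kappa.$$

This proves Eq. (8), and Eq. (9) is its value at $t=0$.

Differentiating once more, we find

$$C_V'=[1+o(1)]\,C_V^{\rm F}(T)\,t'-[4+o(1)]\,\frac{GC_V^{\rm F}(T_{\rm c})}{t'^2}+\frac{\tilde O(T^3)}{t'}.\tag{15}$$

By the weighted arithmetic–geometric mean inequality, the magnitudes of the first two terms add up to at least a constant times $T^{7/3}/t'$. The last term is therefore negligible. Thus $C_V$ decreases for $t'^3<[4-o(1)]G$ and increases for $t'^3>[4+o(1)]G$. Together with Eq. (14), this proves Eq. (10).

Equation (9) has a simple origin. Because $r=\kappa^2$ while $t\propto\kappa$ near the transition, the line of constant density is tangent to the Thouless line $\mu_{\rm c}(T)$. In terms of this line, Eq. (9) reads

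$$C_V(T_{\rm c})\simeq T_{\rm c}\,\rho_{\rm F}\left(\frac{d\mu_{\rm c}}{dT}\right)^2.$$

The slope $d\mu_{\rm c}/dT\simeq1/aT_{\rm c}$ is exponentially large at weak coupling.

Hence the peak of $C_V(T_{\rm c})$ reported in Ref. [5] is not the global maximum of the NSR curve, and the curve does not end at the free-gas value. The peak in $T$ is, however, very narrow. A finite difference of the energy over a step $\sigma^2\ll\Delta t\ll1$ returns $C_V^{\rm F}(1+2G/\sqrt{\Delta t})$, which tends to $C_V^{\rm F}$ as $G\to0$ at a fixed small step. Reference [5] used a finite difference, so this may explain the limit found there.

We do not propose Eq. (9) as the behavior of a real gas. The width $\sigma^2\propto A^4\tau_{\rm c}^8$ lies inside the usual Ginzburg estimate $\tau_{\rm c}^4$ of the critical region, so the divergence signals a failure of the NSR theory at $T_{\rm c}$. The dip (10) lies well outside that region. It gives the weak-coupling boundary between the Fermi gas and fluctuation regimes of Ref. [5] in closed form.

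## 4. Specific heat and its dip and hump beyond the NSR theory

We now treat the Hamiltonian (4) without approximation. Let $P$ be its pressure in the thermodynamic limit, and let $C_V=-T\partial_T^2\mathcal F$ with $\mathcal F=\sup_\mu(\mu N-P)$.

At $g=0$, the molecules condense at the temperature $T_0$ given by

$$N=N_{\rm F}(T_0,E_{\rm r}/2)+2\zeta(3/2)\,n_{T_0},\qquad n_T\equiv3(mT/\pi)^{3/2},\tag{16}$$

where $N_{\rm F}(T,\mu)$ is the free Fermi density. We set $T_0=0$ if $E_{\rm r}\ge2\varepsilon_{\rm F}$. For $T>T_0$, the ideal mixture has a chemical potential $\mu_0(T)<E_{\rm r}/2$ and a specific heat $C_0(T)$.

**Result 2.** *Fix $N$, $p_{\rm c}$, $E_{\rm r}$, and a compact interval $J\subset(T_0,\infty)$. There is $g_0>0$ such that, for $|g|<g_0$, the exact $C_V$ is real analytic on $J$ and*

$$C_V=C_0+g^2\,T\frac{d^2P_1}{dT^2}+g^4\,T\frac{d^2}{dT^2}\left[P_2-\frac{(\partial_\mu P_1)^2}{2\,\partial_\mu^2P_0}\right]+\cdots.\tag{17}$$

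*The series converges uniformly on $J$, as does each of its temperature derivatives. The total derivatives are taken along $\mu=\mu_0(T)$, and*

$$P_1=\sum_{{\bf q},{\bf p}}p^2F_{\rm c}^2\,\frac{f_+f_--n_{\rm B}(E_{\bf q})(1-f_+-f_-)}{E_{\bf q}-\xi_+-\xi_-},\qquad P_2=\frac T2\sum_{{\bf q},\nu_n}{\rm Tr}(\mathcal D\hat\Pi)^2+P_{\rm x},\tag{18}$$

$$P_{\rm x}=-\frac T2\sum_{{\bf k},\omega_l}(G_0\Sigma_1)^2,\qquad\Sigma_1({\bf k},i\omega_l)=-2T\sum_{{\bf q},\nu_n}|\gamma_{{\bf k}-{\bf q}/2}|^2\,\mathcal D({\bf q},i\nu_n)\,G_0({\bf q}-{\bf k},i\nu_n-i\omega_l).\tag{19}$$

*The error of the NSR theory is*

$$C_V-C_V^{\rm NSR}=g^4\,T\frac{d^2}{dT^2}P_{\rm x}(T,\mu_0(T))+O(g^6).\tag{20}$$

Here $n_{\rm B}$ is the Bose function, and $G_0=(i\omega_l-\xi_{\bf k})^{-1}$ with $\omega_l$ a fermion Matsubara frequency. The summand of $P_1$ is regular, because $f_+f_-=n_{\rm B}(\xi_++\xi_-)(1-f_+-f_-)$.

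Appendix B proves that $P=\sum_ng^{2n}P_n$ converges for small $g$, uniformly in a complex neighborhood of the curve $\{(T,\mu_0(T)):T\in J\}$. The same holds for $P_{\rm NSR}$.

Since $\partial_\mu^2P_0>0$, the analytic implicit function theorem solves $N=P_\mu$ near this curve. The exact pressure is convex in $\mu$, so this solution attains the supremum defining $\mathcal F$. Hence $\mathcal F$ is jointly analytic in $T$ and $g^2$, and its expansion gives Eq. (17).

After the molecules are integrated out, the antisymmetrized atomic vertex is $-2g^2\mathcal D\,\gamma_{\bf p}\cdot\gamma_{{\bf p}'}$. The only first-order vacuum diagram is $T\sum\mathcal D\,{\rm Tr}\,\hat\Pi$, whose frequency sum is $P_1$. At second order there are two connected diagrams, in which the vertices are joined by four lines or by two. The former is the NSR term of $P_2$, and the latter is $P_{\rm x}$. This proves Eqs. (18)–(20).

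Result 2 lets us establish the two structures used in the phase diagram of Ref. [5].

**Result 3.** *For every $E_{\rm r}\le\varepsilon_{\rm F}$ and sufficiently small $g$, the exact $C_V(T)$ has a local minimum (a dip) above $T_0$. For sufficiently large $E_{\rm r}/\varepsilon_{\rm F}$ and sufficiently small $g$, it has a local maximum (a hump) exceeding $3N/2$.*

The first range contains the whole strong-coupling side and the resonance, and it extends to the weak-coupling side. In each case it suffices to find three temperatures above $T_0$ such that the middle value of $C_0$ is strictly the smallest, or strictly the largest. By Result 2, these inequalities persist at small $g$.

We begin with the dip. Put $\alpha=(E_{\rm r}-2\mu)/T$, and let $P_*(T)$ and $N_*(T)$ be the ideal pressure and density at $\alpha=0$. For small $\alpha$,

$$N=N_*-4n_T\sqrt{\pi\alpha}+O(\alpha).$$

To leading order in $T-T_0$, this gives $\partial_\mu^2P_0=16\pi n_T^2/[T(T-T_0)\,dN_*/dT]$. Equation (5) then becomes

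$$C_0=T\frac{d^2P_*}{dT^2}-\frac{T^2}{16\pi n_T^2}\left(\frac{dN_*}{dT}\right)^3(T-T_0)+O\big((T-T_0)^2\big).\tag{21}$$

Since $N_{\rm F}$ increases with $T$ at fixed $\mu$, we have $T\,dN_*/dT\ge3\zeta(3/2)n_T$. Thus, as $T\downarrow T_0$,

$$\frac{C_0}{n_T}=\frac{15}4\zeta(5/2)+\frac{I_1}{6\sqrt2},\qquad\frac T{n_T}\frac{dC_0}{dT}\le\frac{45}8\zeta(5/2)-\frac{27\zeta(3/2)^3}{16\pi}+\frac{I_2}{6\sqrt2}.\tag{22}$$

The atomic contributions are, with $y=E_{\rm r}/2T_0$ and $K(x)=x^2/[4\cosh^2(x/2)]$,

$$I_1=\frac2{\sqrt\pi}\int_{-y}^\infty K\sqrt{x+y}\,dx,\qquad I_2=-\frac2{\sqrt\pi}\int_{-y}^\infty x\frac{dK}{dx}\sqrt{x+y}\,dx.$$

We claim that $I_1,I_2<16$. First let $0\le E_{\rm r}\le\varepsilon_{\rm F}$. Equation (16) gives $T_0\le T_{\rm BEC}\approx0.066T_{\rm F}$, the condensation temperature of the purely molecular gas. By Jensen's inequality,

$$\frac{N_{\rm F}}N\le\left(\frac{E_{\rm r}^2/4+\pi^2T_0^2/3}{\varepsilon_{\rm F}^2}\right)^{3/4}<\frac12.$$

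Hence $T_0>2^{-2/3}T_{\rm BEC}$ and $y<13$. On $x>0$, the weight $K$ has mass $\pi^2/6$ and mean $27\zeta(3)/\pi^2<3.3$. Concavity of the square root, with an integration by parts for $I_2$, gives

$$I_1,\ I_2\le\frac{\pi^{3/2}}3\left(\sqrt{13}+\sqrt{16.3}+\tfrac12\sqrt{3.3}\right)<16.$$

For $y<0$, the bound on $I_1$ follows by monotonicity in $y$. In that case $-x\,dK/dx\le x^3e^{-x}$ gives $I_2\le105/8$, which proves the claim.

The slope in Eq. (22) is therefore less than $-2.03+1.89<0$. Also $C_0(T_0)<1.33N$, because $N\ge2\zeta(3/2)n_{T_0}$. Since $C_0\to3N/2$ as $T\to\infty$, the required three temperatures exist.

For the hump, the second virial coefficient of the mixture is $6\sqrt2\,e^{-x}-2^{-5/2}$, where $x=E_{\rm r}/T$. With $\eta=N(2\pi/mT)^{3/2}$, it gives

$$\frac{C_0}N=\frac32+\eta\left[6\sqrt2\,e^{-x}\Big(x^2-3x+\frac34\Big)-\frac3{16\sqrt2}\right]+O(\eta^2).\tag{23}$$

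At fixed $x$, $\eta\to0$ as $E_{\rm r}/\varepsilon_{\rm F}\to\infty$. The bracket is positive at $x=5$ and negative at $x=1$, while $C_0\to0$ as $T\to0$. This proves Result 3. It also supports the attribution of the hump to the molecular level in Ref. [8].

## 5. Summary

We have determined the weak-coupling NSR specific heat of a $p$-wave Fermi gas near $T_{\rm c}$ in closed form. Its value at $T_{\rm c}$ diverges instead of approaching the free-gas value, and the dip temperature obeys a $4/3$ power law.

For a narrow resonance, we have proved that the exact specific heat has a convergent expansion, identified the leading correction to the NSR theory, and shown that the dip and the hump survive when all diagrams are included.

The two results have different scopes. The first concerns the NSR theory of the single-channel model. The second concerns the exact two-channel model at fixed $p_{\rm c}$, away from the transition. We have not estimated $g_0$ numerically. The exact specific heat in the critical region, and for a strong resonance with $|k_0|\sim p_{\rm c}$, remains open.

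## Appendix A. Decomposition of the NSR pressure

We set $m=k_{\rm F}=1$ and keep $\mu$ in a small fixed neighborhood of $1/2$. We write $x\lesssim y$ for $|x|\le Cy$. The positive constants $C$ and $c$ depend only on $\delta$ and on the number of derivatives taken.

### A.1 Basic bounds

The matrix $\hat\Pi$ has one longitudinal and two transverse eigenvalues,

$$\Pi_\alpha(q,z)=\int_0^\infty dp\,\frac{\rho\,\varphi_\alpha}{s-z},\qquad\varphi_\alpha=\frac12\int_{-1}^1du\,w_\alpha(u)\tanh\frac{s+pqu}{4T}.\tag{A1}$$

Here $\rho=p^4F_{\rm c}^2/2\pi^2$, $s=p^2+q^2/4-2\mu$, $w_\parallel=u^2$, and $w_\perp=(1-u^2)/2$. At fixed $pq$, the function $\varphi_\alpha$ is odd in $s$, has the sign of $s$, and obeys $|\varphi_\alpha|\le1/3$. Hence, for $M_\alpha=1/U-\Pi_\alpha$, the real part ${\rm Re}\,M_\alpha(q,i\nu)$ increases with $|\nu|$.

With $\bar z=z+2\mu-q^2/4$, Eq. (2) gives

$$M_\alpha=\ell-\tilde\Pi_\alpha,\qquad\ell=\frac{|k_0|}{24\pi}(E_{\rm r}-\bar z),\qquad\tilde\Pi_\alpha=\Pi_\alpha-\frac13\int_0^\infty dp\,\rho\left(\frac1{p^2}+\frac{\bar z}{p^4}\right).\tag{A2}$$

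By Eq. (6), ${\rm Re}\,\ell\ge c/\lambda$ for ${\rm Re}\,z\le0$, and $p_{\rm c}\lesssim1/\lambda$.

Let $D$ generate a common rescaling of $T$, $\mu$, $q^2$, and $z$. On the pressure, $\mu\partial_\mu=D-\theta$. Rescaling $p^2$ as well shows that $D$ acts on $\Pi_\alpha$ and $\tilde\Pi_\alpha$ only through $F_{\rm c}^2\to\frac12(3+p\partial_p)F_{\rm c}^2$. The upper bounds below are therefore unaffected by $D$.

Take $q\le8$ and $|z|\le3$. The part $p>8$ of Eq. (A1), combined with the subtraction in Eq. (A2), is bounded uniformly in $p_{\rm c}$. It is analytic in $z$ and real for real $z$, and its $\theta$ derivatives are exponentially small. The rest of $\tilde\Pi_\alpha$ is $\int ds\,(\rho\varphi_\alpha/2p)/(s-z)$ over a bounded interval.

Since $\partial_s\theta^j\varphi_\alpha\lesssim1/(pq+T)$ at fixed $pq$, oddness gives

$$\theta^j(\rho\varphi_\alpha/2p)\lesssim\min\left(1,\frac{|s|}{q+T}\right).\tag{A3}$$

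Let $\mathcal O$ be any product of $\theta$, $D$, and $\nu\partial_\nu$, and put $\Lambda=\ln[2+1/(q+T)]$. Integrating Eq. (A3) over $s$, we obtain for $z=i\nu$, $0<\nu\le3$, and $l=2,3$,

$$\mathcal O\tilde\Pi\lesssim\Lambda,\qquad\partial_\nu\mathcal O\tilde\Pi\lesssim\frac{\ln(2+1/\nu)}q,\qquad\partial_\nu\mathcal O\,{\rm Re}\,\tilde\Pi\lesssim\frac1q,\qquad\partial_\nu^l\mathcal O\tilde\Pi\lesssim\frac1{q\nu^{l-1}}.\tag{A4}$$

The first bound also holds at $\nu=0$.

For $j\ge1$, the odd function $(x\partial_x)^j\tanh(x/4)$ has an exponentially decaying primitive. Integration by parts in $u$ gives, with $b=pq$,

$$\theta^j\varphi_\alpha\lesssim\frac Tb\,e^{-c||s|-b|/T}\,{\bf 1}_{|s|\ge b/2}+\frac{T^2}{b^2}.$$

The functions $s\mp b=(p\mp q/2)^2-2\mu$ have simple zeros in $p$, so the exponential integrates to $O(T)$. Using $|s-z|\ge c|sz|^{1/2}$ on the imaginary axis and on the left semicircle $|z|=3$, we find there

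$$\theta^jD^k\tilde\Pi\lesssim T^2q^{-2}|z|^{-1/2}\qquad(j\ge1).\tag{A5}$$

Next put $k_\mu=\sqrt{2\mu}$ and $N_p=k_\mu^3F_{\rm c}^2(k_\mu)/6\pi^2$, so that $\rho/2p=\frac32N_p+O(|s|+q^2)$. Equations (A1) and (A3) give

$$\tilde\Pi(0,0)=N_pL+O(1),\qquad D\tilde\Pi(0,0)=(DN_p)L+O(1),\qquad\theta\tilde\Pi(0,0)\simeq-N_p,$$

and $\tilde\Pi_\alpha(q,0)\le N_p\ln(1/q)+O(1)$.

Define $r=M(0,0)/N_p$. For $0\le r\le1$, these relations show that $L$ is of order $1/\lambda$. Since $DN_p/N_p=6F_{\rm c}(k_\mu)-9/2$, they also give property (b). Finally,

$${\rm Re}\,M_\alpha(q,i\nu)\ge M_\alpha(q,0)\ge N_p\ln(q/T)-O(1).\tag{A6}$$

We now sum $\mathcal H=-\sum_\alpha\ln(UM_\alpha)$ over frequencies in three ranges of $q$. The total does not depend on the two dividing momenta, so we may hold them fixed under $\theta$ and rescale them under $D$.

### A.2 The range $q\ge8$

Here $s\ge s_0\equiv q^2/4-2\mu>0$. For ${\rm Re}\,z\le s_0/2$, Eq. (2) gives ${\rm Re}\,M_\alpha\ge1/(12\pi|v|)$. Up to a sign, the frequency sum equals

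$$\frac T{2\pi i}\int_{{\rm Re}\,z=s_0/2}\ln(1-e^{-z/T})\,\partial_z\mathcal H\,dz,\qquad\partial_z\mathcal H=\tilde O(|z|^{-2}).$$

Differentiating at fixed $z/T$, we see that this range and all its derivatives contribute $O(e^{-c/T})$.

### A.3 The range $T^{3/4}\le q\le8$

By Eq. (A6), ${\rm Re}\,M_\alpha\ge c/\lambda$ on the imaginary axis. With $X_\alpha=\tilde\Pi_\alpha/\ell$, we thus have $|1-X_\alpha|\ge c$ and $\mathcal OX_\alpha\lesssim\lambda\Lambda\lesssim1$ for $|\nu|\le3$. Setting $h={\rm Re}\,\mathcal H$, we split the frequency sum into

$$\mathcal Z=\int\frac{d\nu}{2\pi}\,e^{i\nu0^+}\mathcal H(i\nu),\qquad\mathcal R[h]=T\sum_nh(|\nu_n|)-\frac1\pi\int_0^\infty h\,d\nu.$$

The $1/\nu$ tail of $\mathcal H$ contributes equally to the sum and to $\mathcal Z$.

To bound $\mathcal Z$, we use the identity

$$\frac{M_\alpha(q,z)}z=\frac{M_\alpha(q,0)}z-\int dp\,\frac{\rho\,\varphi_\alpha}{s(s-z)}.$$

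Since $\varphi_\alpha/s>0$, it shows that $M_\alpha$ has no zero off the real axis or at real $z\le-3$. We may therefore deform the path into the segment $[-3i,3i]$, closed by the left semicircle. On that semicircle $X_\alpha\lesssim\lambda$. The term $\ln(U\ell)$ is analytic inside the path, so

$$\mathcal Z=-\sum_\alpha\oint\frac{dz}{2\pi i}\ln(1-X_\alpha).$$

Equations (A4) and (A5) give $D^k\mathcal Z\lesssim\lambda\Lambda$, and $\theta^jD^k\mathcal Z\lesssim\lambda T^2/q^2$ for $j\ge1$.

For the remainder, $\theta\mathcal R[h]=\mathcal R[(1+\nu\partial_\nu+\theta)h]$ and $D\mathcal R[h]=\mathcal R[(1+D)h]$. It thus suffices to bound $\mathcal R[\mathcal Oh]$. The Euler–Maclaurin formula on $[\nu_1,\infty)$, with the first interval treated directly, gives

$$\mathcal R[h]\lesssim T\int_0^{\nu_1}|\partial_\nu h|\,d\nu+T^2|\partial_\nu h(\nu_1)|+T^3\int_{\nu_1}^\infty|\partial_\nu^3h|\,d\nu.\tag{A7}$$

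The range $\nu\ge3$ contributes $\tilde O(T^3)$, because $\partial_\nu^l\mathcal O\Pi\lesssim p_{\rm c}^5/\nu^{l+1}$. For $\nu\le3$, the term $\ln|U\ell|$ is even in $\nu$ with bounded derivatives, so it contributes $O(T^3)$.

What remains is $h_X=-\ln|1-X|={\rm Re}\,X+O(X^2)$. Equation (A4) and ${\rm Im}\,\mathcal O(1/\ell)\lesssim\lambda\nu$ give

$$\partial_\nu\mathcal Oh_X\lesssim\frac{\lambda+\lambda^2\Lambda\ln(2+1/\nu)}q,\qquad\partial_\nu^3\mathcal Oh_X\lesssim\frac{\lambda\Lambda}{q\nu^2}\quad(\nu\ge\nu_1).$$

Since $\lambda L\lesssim1$, Eq. (A7) yields $\mathcal R[\mathcal Oh]\lesssim\lambda\Lambda T^2/q$. All these bounds are integrable against $q^2dq$, so this range satisfies property (a).

### A.4 The range $q\le T^{3/4}$

Put $q=Tx$ and $\nu=Ty$, with $x$ and $y\ge0$ bounded. In the variable $\epsilon=(p^2-2\mu)/T$, the integrand of $\Pi_\alpha(q,i\nu)-\Pi(0,0)$ is $O(1/(1+\epsilon^2))$ for $p\le8$. The part $p>8$ is $\tilde O(T)$. Dominated convergence and summation over the poles of $\tanh$ give, uniformly,

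$$\frac{M_\alpha(q,i\nu)-M(0,0)}{N_p}\to\frac32\int_{-1}^1du\,w_\alpha(u)\left[\psi\Big(\frac12+\frac{y+ik_\mu xu}{4\pi}\Big)-\psi\Big(\frac12\Big)\right],\tag{A8}$$

where $\psi$ is the digamma function. The real part of the limit is positive unless $x=y=0$.

Fix a small $x_0>0$. Equations (A6) and (A8), with the monotonicity in $|\nu|$, give ${\rm Re}\,M_\alpha\ge c$ for all modes except the static ones with $x\le x_0$. For those nonexceptional modes, $\mathcal Oh=\tilde O(1)/(1+\nu^2)$, and the convergence factor adds $\tilde O(1)$. The volume of this range is $O(T^{9/4})$. Their contribution and its derivatives, including terms from the endpoint $q=x_0T$, are therefore $\tilde O(T^{9/4})\lesssim\lambda T^2$.

For the exceptional modes, write $M_\alpha(Tx,0)/N_p=r+m_\alpha(x^2)$. The representation

$$\varphi_\alpha=\frac12\int_{-1}^1du\,\frac{w_\alpha(u)\sinh(s/2T)}{\cosh(s/2T)+\cosh(pxu/2)}$$

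shows that Eq. (A8) at $y=0$ and the bound $\mathcal O\tilde\Pi\lesssim L$ extend to a fixed complex disk in $x$. So $m_\alpha$ is analytic and bounded there, and its derivatives with respect to $t$ and $\mu$ are $\tilde O(1)$. Using $\psi''(1/2)=-14\zeta(3)$ in Eq. (A8), its slope at the origin is asymptotic to $(T\xi_\alpha)^2$, with $\xi_\alpha$ as in Eq. (12).

The substitution $w^2=m_\alpha(x^2)$ turns the remaining pressure into

$$I=-\frac{T^4}{2\pi^2}\sum_\alpha\int_0^{\sqrt{m_\alpha(x_0^2)}}dw\,w^2J_\alpha(w^2)\ln(r+w^2),$$

where $J_\alpha$ is analytic and $J_\alpha(0)\simeq(T\xi_\alpha)^{-3}$. For small $r$, the ratio $[w^2J_\alpha(w^2)+rJ_\alpha(-r)]/(w^2+r)$ is analytic in $r$. Therefore

$$\frac{\partial I}{\partial r}=\frac{T^4}{4\pi}\sqrt r\,\sum_\alpha J_\alpha(-r)+(\text{analytic in }r).$$

Integration gives $I=Br^{3/2}$ plus a smooth term whose derivatives are $\tilde O(T^4)$, with $B$ as in property (c). For $r$ bounded away from zero, $I$ is itself smooth with the same bounds, so $B$ can be cut off smoothly there. This proves Eq. (11) and properties (a)–(c).

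## Appendix B. Convergence of the exact expansion

We take $(\beta,\mu)$, with $\beta=1/T$, in a small complex neighborhood of a compact real set on which $\beta>0$ and $2\mu<E_{\rm r}$. We use a periodic box of volume $V$, so that $g\to g/\sqrt V$ in Eq. (4), and a smooth auxiliary cutoff on the atomic momenta in $\Phi$. The pressure is defined by removing this cutoff and then letting $V\to\infty$. Constants below are independent of both.

With the cutoff, the coupling is bounded by a multiple of $(N_b+1)^{1/2}$, where $N_b$ is the molecule number. The partition function $Z$ is therefore entire in $g$. Wick's theorem for the molecules gives the Taylor series

$$\ln\frac Z{Z_0}=\sum_{n\ge1}\frac{g^{2n}}{n!}\langle\mathcal V^n\rangle_{\rm conn},\qquad\mathcal V=\frac{\beta^2}{2V}\sum_{{\bf q},i}\int_0^1\!\!\int_0^1d\tau\,d\tau'\,\bar\Phi_{{\bf q},i}(\tau)\,\mathcal D({\bf q},\tau-\tau')\,\Phi_{{\bf q},i}(\tau').\tag{B1}$$

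For $0<\tau\le1$, the molecular and atomic propagators are

$$\mathcal D({\bf q},\tau)=\frac{e^{-\tau\beta E_{\bf q}}}{1-e^{-\beta E_{\bf q}}},\qquad\mathcal G({\bf k},\tau)=\frac{e^{-\tau\beta\xi_{\bf k}}}{1+e^{-\beta\xi_{\bf k}}}.$$

They are continued periodically and antiperiodically, respectively. Their denominators stay away from zero. Hence each momentum derivative is bounded by $Ce^{-c\tau q^2}$ or $Ce^{-c\tau k^2}$.

### B.1 Momentum cells

Choose a smooth, compactly supported $\chi$ such that $\sum_{{\bf j}\in\mathbb Z^3}\chi({\bf k}-{\bf j})^2=1$. For $X=({\bf j},{\bf x},\tau)$, define

$$\Psi(X)=V^{-1/2}\sum_{\bf k}\chi({\bf k}-{\bf j})\,e^{i{\bf k}\cdot{\bf x}}c_{\bf k}(\tau).$$

Then $c_{\bf k}=V^{-1/2}\sum_{\bf j}\chi({\bf k}-{\bf j})\int d{\bf x}\,e^{-i{\bf k}\cdot{\bf x}}\Psi$, so $\mathcal V$ is a quartic form in $\Psi$ and $\bar\Psi$. Let $\mathcal C(X,X')$ be the propagator of $\Psi$, and put $\langle{\bf j}\rangle=1+|{\bf j}|$.

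For a function supported in a set of bounded volume, the $L^1$ norm of its Fourier transform is bounded in terms of finitely many derivatives. Periodization does not increase this norm. Integrating also over time, we obtain

$$\sum_{{\bf j}'}\int d{\bf x}'d\tau'\,|\mathcal C(X,X')|\le C\langle{\bf j}\rangle^{-2},\tag{B2}$$

and the same bound with the two ends exchanged.

Every derivative of $\gamma_{\bf p}$ is $O(\langle{\bf p}\rangle^{-5})$. For given cell labels, the modulus of the kernel of $\mathcal V$, integrated with one leg fixed, is therefore at most

$$C\,\langle{\bf j}_1-{\bf j}_2\rangle^{-5}\langle{\bf j}_3-{\bf j}_4\rangle^{-5}\langle{\bf j}_1+{\bf j}_2\rangle^{-2}\,{\bf 1}_{|{\bf j}_1+{\bf j}_2-{\bf j}_3-{\bf j}_4|\le C}.$$

Now $\langle{\bf j}_1+{\bf j}_2\rangle^{-2}\le C\langle{\bf j}_1\rangle^{-3/2}\langle{\bf j}_1-{\bf j}_2\rangle^{3/2}$, and $\sum_{\bf j}\langle{\bf j}\rangle^{-7/2}<\infty$. If any one leg is fixed with label ${\bf j}$, the sum and integral over the other three legs is thus bounded by

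$$C\langle{\bf j}\rangle^{-3/2}.\tag{B3}$$

### B.2 Trees and determinants

We use two published results.

*Tree formula* [17]. The connected expectation of $n$ even fermionic monomials is a signed sum over sets of $n-1$ contractions that join the monomials into a tree. Each term is the product of these propagators, times a probability average of $\det[({\bf u}_i\cdot{\bf u}_{i'})\,\mathcal C(X,X')]$ over the remaining fields. Here ${\bf u}_i$ is a unit vector attached to the $i$th monomial.

*Determinant bound* [18]. Suppose that $\mathcal C(X,X')={\bf 1}_{\tau>\tau'}(v_X,w_{X'})+{\bf 1}_{\tau\le\tau'}(\tilde v_X,\tilde w_{X'})$, with Hilbert space vectors of norm at most $\Gamma$. Then every $k\times k$ determinant of the above form is at most $(2\Gamma)^{2k}$ in modulus.

To check this hypothesis for complex parameters, choose $c_0$ so large that $z_{\bf k}=\beta\xi_{\bf k}+c_0$ has $|\arg z_{\bf k}|\le\pi/4$ for all ${\bf k}$. For $0<\tau\le1$,

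$$\mathcal G({\bf k},\tau)=\int d\omega\,e^{(c_0+i\omega)\tau}\,\frac{z_{\bf k}}{\pi(\omega^2+z_{\bf k}^2)(1+e^{-\beta\xi_{\bf k}})}.$$

The last factor has a uniformly bounded $L^1$ norm in $\omega$. We apply this formula to $\mathcal G(\tau-\tau')$ for $\tau>\tau'$, and to $-\mathcal G(1+\tau-\tau')$ otherwise. Each part of $\mathcal C$ becomes a scalar product in $L^2({\bf k},\omega)$. The norms are uniformly bounded, because $V^{-1}\sum_{\bf k}\chi({\bf k}-{\bf j})^2\le C$ for every cell.

For $n\ge2$ there are at most $16^{n-1}n^{n-2}$ trees of contractions. In each, we choose one line and fix one of its ends, with label ${\bf j}$. We integrate all other variables from the leaves inward, using Eqs. (B2) and (B3). The chosen line supplies $\langle{\bf j}\rangle^{-2}$, the vertex at the fixed end supplies $\langle{\bf j}\rangle^{-3/2}$, and every other line and vertex supplies a constant. Therefore

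$$\frac{|\langle\mathcal V^n\rangle_{\rm conn}|}{V\,n!}\le C^n\,\frac{n^{n-2}}{n!}\sum_{\bf j}\langle{\bf j}\rangle^{-7/2}\le C_1^{\,n}.\tag{B4}$$

The first-order term is finite directly, since its momentum summand is $O(e^{-cq^2}\langle{\bf p}\rangle^{-10})$.

Thus Eq. (B1) converges in a disk independent of $V$ and of the auxiliary cutoff. By the identity theorem, its exponential equals $Z/Z_0$ there. For fixed cell labels, each coefficient is a finite sum of Riemann sums of continuous, compactly supported functions, and so has a limit. The sums over labels are dominated by the bounds above. Hence $P=\sum_ng^{2n}P_n$ in the thermodynamic limit, and $P$ is jointly analytic in $(\beta,\mu,g^2)$.

Finally, the same propagator bounds give $|\mathcal D|,\ \|\hat\Pi\|,\ \sum_{\nu_n}|\mathcal D|^2\le C\langle{\bf q}\rangle^{-2}$ in frequency space. The NSR term of order $n\ge2$ is then at most $C^n\int d{\bf q}\,\langle{\bf q}\rangle^{-6}$. So $P_{\rm NSR}$ is analytic in the same sense.
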